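\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\begin{document}

\title{The Coulomb gas on an ellipse at weak non-Hermiticity: an elementary derivation of the bulk and edge kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nagao, Akemann, Kieburg and Parra found deformations of the sine- and Bessel-kernel for a two-dimensional Coulomb gas inside a thin ellipse with a charged hard wall. We give a short, self-contained proof of their result for the whole range of parameters. It rests on averaging the monomials of the unit disc over vertical chords. A rotation through an imaginary angle shows that these averages are orthogonal on the ellipse and gives their norms. The integral that defines them also gives their asymptotics, in the bulk and at the edge. No hypergeometric identities or tabulated asymptotics of orthogonal polynomials are needed. The convergence is locally uniform, and the bulk kernel is obtained at every interior point of the limiting interval, as those authors conjectured.
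\end{abstract}

\section{Introduction}\label{intro}

Charged particles in the plane with logarithmic repulsion form a determinantal point process at inverse temperature $\beta=2$. Its kernel is built from planar orthogonal polynomials \cite{Forrester}. For the Ginibre ensemble \cite{Ginibre} and for truncated unitary matrices \cite{ZS} the weight is rotationally invariant, and these polynomials are monomials. Without this symmetry the gas can be squeezed towards the real line until its width is comparable to the particle spacing. This is the limit of weak non-Hermiticity, introduced in \cite{FKS} for the elliptic Ginibre ensemble. We refer to \cite{Osborn,Bender} for its versions at hard and soft edges, and to \cite{ACV,AB,Ameur} for the question of universality.

Nagao, Akemann, Kieburg and Parra \cite{NAKP} took this limit for a gas confined to an ellipse with foci $\pm1$, whose wall carries a charge $a>-1$. Their main result consists of two new limiting kernels, a deformed sine-kernel at the origin and a deformed Bessel-kernel at the foci. They conjectured that the first holds at all points of $(-1,1)$. Gases with Chebyshev weights on an elliptic annulus were later studied in \cite{Nagao}.

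The derivation in \cite{NAKP} has two parts. The first is the orthogonality of the Gegenbauer polynomials on the ellipse, taken from Akemann, Nagao, Parra and Vernizzi \cite[Lemma 3.2]{ANPV}. There it is proved by expanding into triple sums and evaluating a hypergeometric integral, separately for even and odd degrees. A second proof in \cite{ANPV} starts from the Chebyshev case and leaves out the norms. The second part of the derivation uses the Mehler--Heine formula for Jacobi polynomials. Since that formula applies at an endpoint, the origin is reached through two quadratic transformations, again one for each parity.

Here both parts are replaced by direct arguments with one integral, the average of $(u+iv)^n$ over a vertical chord of the unit disc. Orthogonality and norms follow from the rotational symmetry of the disc. The edge limit follows from $(1+x/N)^N\to e^x$, and the bulk limit from one substitution and dominated convergence. Beyond the determinantal formula, the proof uses only elementary properties of the Gamma function. Bessel functions enter at the end, to write the result in the notation of \cite{NAKP}.

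Several ingredients are classical. The chord average is Laplace's integral for the Gegenbauer polynomials, and extracting asymptotics from it is a standard method \cite{Szego}. Equation (\ref{product}) below is Gegenbauer's product formula. For real angles, (\ref{ridge}) is the ridge polynomial identity of tomography, see Logan and Shepp \cite{LS} for $a=0$ and \cite{DG,Xu} for general weights. We prove all of these in the form needed. The step for which we know no earlier reference is the continuation of (\ref{ridge}) to imaginary angles, which turns it into the orthogonality relation on the ellipse.

The paper is organised as follows. Section \ref{model} defines the gas, and Section \ref{finite} computes its kernel at finite $N$. The theorem is stated in Section \ref{weak} and proved in Subsections \ref{bulk} and \ref{edge}. The remaining parts contain consequences: the Hermitian and strongly non-Hermitian limits in Subsection \ref{limits}, and the two asymmetric Jacobi families of \cite{NAKP} in Appendix \ref{jacobi}. The separate results of \cite{NAKP} on global correlations for Chebyshev weights are not discussed.

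\section{The Coulomb gas on an ellipse}\label{model}

Let $a>-1$ and $0<\tau<1$, and define $\eta>0$ by $\cosh2\eta=1/\tau$. Then $\cosh^2\eta=(1+\tau)/2\tau$ and $\sinh^2\eta=(1-\tau)/2\tau$. With $z=x+iy$, the ellipse and the weight of \cite{NAKP} are
\begin{equation}\label{weight}
E=\left\{z\ \Big|\ \frac{x^2}{\cosh^2\eta}+\frac{y^2}{\sinh^2\eta}<1\right\},\qquad
w(z)=\left(1-\frac{x^2}{\cosh^2\eta}-\frac{y^2}{\sinh^2\eta}\right)^{a}.
\end{equation}
The gas consists of $N$ points in $E$ with joint density proportional to $\prod_j w(z_j)\prod_{j<l}|z_j-z_l|^2$. Its $k$-point correlation functions are $\det[K_N(z_j,z_l)]_{j,l=1}^k$, see \cite{Forrester}, where
\begin{equation}\label{Kdef}
K_N(z_1,z_2)=\sqrt{w(z_1)w(z_2)}\ \sum_{n=0}^{N-1}p_n(z_1)\overline{p_n(z_2)}
\end{equation}
and $p_n$ is the orthonormal polynomial of degree $n$ for $w(z)\,d^2z$ on $E$.

On every vertical chord of $E$, rescaled to $(-1,1)$, the weight induces the same probability measure,
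\begin{equation}\label{nu}
d\nu(t)=\gamma\,(1-t^2)^a\,dt,\qquad
\gamma=\frac{\Gamma(2a+2)}{2^{2a+1}\Gamma(a+1)^2}=\frac{\Gamma(a+\frac32)}{\sqrt\pi\,\Gamma(a+1)}.
\end{equation}
Its Fourier transform is an even entire function. By Poisson's integral \cite[10.9.4, 10.32.2]{NIST} it is given by
\begin{equation}\label{Phi}
\begin{split}
\Phi(\zeta)&=\int_{-1}^1e^{it\zeta}\,d\nu(t)=\Gamma\left(a+\tfrac32\right)(2/\zeta)^{a+\frac12}J_{a+\frac12}(\zeta),\\
\Phi(ir)&=\int_{-1}^1\cosh(tr)\,d\nu(t)=\Gamma\left(a+\tfrac32\right)(2/r)^{a+\frac12}I_{a+\frac12}(r).
\end{split}
\end{equation}
In particular $\Phi(ir)\ge1$ for real $r$.

\section{Correlation functions at finite $N$}\label{finite}

For $n\geq0$ we define
\begin{equation}\label{R}
R_n(z)=\int_{-1}^1\left(z+it\sqrt{1-z^2}\right)^n d\nu(t).
\end{equation}
Odd powers of $t$ integrate to zero. Hence $R_n$ is a polynomial with real coefficients, independent of the branch of the root, with $R_n(1)=1$ and $R_n(-z)=(-1)^nR_n(z)$. Its degree is $n$, and its leading coefficient is the Beta integral
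\begin{equation}\label{lead}
\int_{-1}^1(1+t)^n\,d\nu(t)=2^n\frac{(a+1)_n}{(2a+2)_n},\qquad (b)_n=\frac{\Gamma(b+n)}{\Gamma(b)}.
\end{equation}
In standard notation $R_n=C_n^{(a+1)}/C_n^{(a+1)}(1)$, so the following is the orthogonality relation of \cite{ANPV}. We will use only the definition (\ref{R}).

\begin{prop}
With $b_n=(n+a+1)(2a+2)_n/n!$ we have
\begin{equation}\label{orth}
\int_E d^2z\ w(z)\,R_m(z)R_n(\bar z)=\frac{\pi\sinh2\eta}{2b_n}\,R_n(1/\tau)\,\delta_{m,n}.
\end{equation}
\end{prop}

\begin{proof}
Let $\langle\,\cdot\,\rangle$ be the average over the unit disc with the probability measure $\frac{a+1}{\pi}(1-u^2-v^2)^a\,du\,dv$. Let $V_n$ be the space of complex polynomials $p(u,v)$ of degree at most $n$ such that $\langle pq\rangle=0$ for all polynomials $q$ of degree less than $n$. It is invariant under rotations. It contains $(u+iv)^n$, because such a $q$ has no angular Fourier mode of order $\pm n$.

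Consider the average over vertical chords,
\[
(Mp)(u)=\int_{-1}^1p\left(u,t\sqrt{1-u^2}\right)d\nu(t).
\]
Since $\nu$ is even, $Mp$ is a polynomial of degree at most $\deg p$, and $(Mp)(1)=p(1,0)$. The substitution $v=t\sqrt{1-u^2}$ turns the measure on the disc into a multiple of $(1-u^2)^{a+\frac12}\,du\,d\nu(t)$, so that
\begin{equation}\label{symm}
\langle (Mp)\,q\rangle=\langle (Mp)(Mq)\rangle=\langle p\,(Mq)\rangle .
\end{equation}
Therefore $M$ maps $V_n$ into itself. It follows that $R_n(u)=M[(u+iv)^n]$ lies in $V_n$, and so does its rotation $R_n(u_\phi)$, where $u_\phi=u\cos\phi+v\sin\phi$ with real $\phi$.

Now $M[R_n(u_\phi)]$ lies in $V_n$ and depends on $u$ alone. Subtracting a suitable multiple of $R_n(u)$ leaves an element $p\in V_n$ of degree less than $n$. Then $\langle p\bar p\rangle=0$, so $p=0$. Setting $u=1$ determines the multiple:
\begin{equation}\label{product}
M[R_n(u_\phi)]=R_n(\cos\phi)\,R_n(u).
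\end{equation}
The spaces $V_m$ and $V_n$ are orthogonal for $m\ne n$. For $m=n$ we rotate by $\psi$ and use (\ref{symm}) and (\ref{product}). This gives, for real $\phi$ and $\psi$,
\begin{equation}\label{ridge}
\langle R_m(u_\phi)R_n(u_\psi)\rangle=\delta_{m,n}\,R_n(\cos(\phi-\psi))\,\langle R_n(u)^2\rangle .
\end{equation}
In the last factor we may replace one $R_n(u)$ by $(u+iv)^n$, due to (\ref{symm}). Of the other $R_n(u)$ only the term proportional to $(u-iv)^n$ then contributes. From (\ref{lead}) and the Beta integral $\langle(u^2+v^2)^n\rangle=n!/(a+2)_n$ we get
\[
\langle R_n(u)^2\rangle=\frac{(a+1)_n}{(2a+2)_n}\,\langle(u^2+v^2)^n\rangle=\frac{a+1}{b_n}.
\]

Both sides of (\ref{ridge}) are trigonometric polynomials in $\phi$ and $\psi$, so the identity holds for complex angles as well. Take $\phi=i\eta$ and $\psi=-i\eta$. Then
\[
u_\phi=u\cosh\eta+iv\sinh\eta=:z,\qquad u_\psi=\bar z,\qquad \cos(\phi-\psi)=1/\tau .
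\]
The map $(u,v)\mapsto z$ takes the disc onto $E$ with Jacobian $\frac12\sinh2\eta$, and $w(z)=(1-u^2-v^2)^a$. Thus (\ref{ridge}) becomes (\ref{orth}).
\end{proof}

The kernel (\ref{Kdef}) is therefore
\begin{equation}\label{kernel}
K_N(z_1,z_2)=\frac{2\sqrt{w(z_1)w(z_2)}}{\pi\sinh2\eta}\,S_N,\qquad
S_N=\sum_{n=0}^{N-1}b_n\frac{R_n(z_1)R_n(\bar z_2)}{R_n(1/\tau)},
\end{equation}
where
\begin{equation}\label{bn}
b_n\sim\frac{n^{2a+2}}{\Gamma(2a+2)},\qquad n\to\infty .
\end{equation}

\section{Local correlations at weak non-Hermiticity}\label{weak}

We fix $s>0$ and let $N\to\infty$ and $\tau\to1$ in such a way that
\begin{equation}\label{scaling}
N^2\left(\frac1\tau-1\right)\to\frac{s^2}{2}.
\end{equation}
This includes the choice $1/\tau=1+s^2/2N^2$ of \cite{NAKP}. Since $1/\tau=1+2\sinh^2\eta$, it means that $2N\sinh\eta\to s$, and hence also $N\sinh2\eta\to s$.

\begin{thm}
Let $a>-1$ and $s>0$, and assume (\ref{scaling}).

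\medskip\noindent
(i) Let $-1<x_0<1$ and $\sigma=\sqrt{1-x_0^2}$. Uniformly for $\hat z_j=\hat x_j+i\hat y_j$ in compact subsets of the strip $|\hat y|<s/2$, the rescaled kernel
\[
\frac{\sigma^2}{N^2}\,K_N\left(x_0+\frac{\sigma\hat z_1}{N},\,x_0+\frac{\sigma\hat z_2}{N}\right)
\]
converges to
\begin{equation}\label{Kbulk}
K_{\rm Bulk}(\hat z_1,\hat z_2)=\frac{2\,(U_1U_2)^{a/2}}{s\pi^{3/2}\Gamma(a+1)}
\int_0^1dc\,\frac{(cs/2)^{a+\frac12}}{I_{a+\frac12}(cs)}\cos\left(c(\hat z_1-\bar{\hat z}_2)\right),
\end{equation}
where $U_j=1-4\hat y_j^2/s^2$.

\medskip\noindent
(ii) Uniformly for $Z_j=X_j+iY_j$ in compact subsets of the parabolic domain $X>Y^2/s^2-s^2/4$, the rescaled kernel
\[
\frac1{4N^4}\,K_N\left(1-\frac{Z_1}{2N^2},\,1-\frac{Z_2}{2N^2}\right)
\]
converges to
\begin{equation}\label{Kedge}
\begin{split}
K_{\rm Edge}(Z_1,Z_2)={}&\frac{(s/2)^{a-\frac12}(W_1W_2)^{a/2}}{4\sqrt\pi\,\Gamma(a+1)}\\
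&\times\int_0^1dc\,\frac{c^{a+\frac32}}{I_{a+\frac12}(cs)}\,
\frac{J_{a+\frac12}(c\sqrt{Z_1})}{(\sqrt{Z_1})^{a+\frac12}}\,
\frac{J_{a+\frac12}(c\sqrt{\bar Z_2})}{(\sqrt{\bar Z_2})^{a+\frac12}},
\end{split}
\end{equation}
where $W_j=s^2/4+X_j-Y_j^2/s^2$. The same limit holds at the focus $-1$.
\end{thm}

The last two quotients in (\ref{Kedge}) are entire functions of $Z_1$ and $\bar Z_2$. Part (i) at $x_0=0$ and part (ii) are the results of \cite[Subsections 4.1 and 4.2]{NAKP}. Part (i) at $x_0\ne0$ is their conjecture. All rescaled correlation functions converge as well, being determinants of these kernels. The restriction to the strip and to the parabolic domain comes only from the weight; the limits of $S_N$ below hold for all complex arguments.

Throughout the proof we write $c=n/N$ with $0\le n<N$. All estimates are uniform for $\hat z_j$ and $Z_j$ in compact sets. We begin with two observations that serve both parts.

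First, for $z=1-Z/2N^2$ and $|t|\leq1$ we have
\[
z+it\sqrt{1-z^2}=\exp\left(it\sqrt Z/N+O(N^{-2})\right).
\]
Taking the $n$-th power and integrating over $t$ gives, uniformly in $n$,
\begin{equation}\label{Redge}
R_n\left(1-\frac{Z}{2N^2}\right)=\Phi(c\sqrt Z)+O(1/N),\qquad R_n(1/\tau)=\Phi(ics)+o(1).
\end{equation}
The second relation is the first one at $Z=-2N^2(1/\tau-1)\to-s^2$.

Second, if $f$ is continuous on $[0,1]$ and $|\omega|=1$, then
\begin{equation}\label{riemann}
\frac1N\sum_{n=0}^{N-1}\omega^nf(n/N)\ \to\
\begin{cases}\int_0^1f(c)\,dc,&\omega=1,\\ 0,&\omega\ne1.\end{cases}
\end{equation}
The first case is a Riemann sum. In the second, multiplying the sum by $1-\omega$ leaves two boundary terms and the terms $\omega^n[f(\frac nN)-f(\frac{n-1}N)]$, which are uniformly $o(1)$. Both limits are uniform when $f$ depends continuously on parameters in a compact set.

\subsection{The bulk limit}\label{bulk}

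Write $x_0=\cos\theta_0$ with $0<\theta_0<\pi$, so that $\sigma=\sin\theta_0$. For complex $\theta$ we have
\[
\cos\theta+it\sin\theta=e^{i\theta}\bigl(1-(1-t)\lambda(\theta)\bigr),\qquad \lambda(\theta)=ie^{-i\theta}\sin\theta .
\]
We split the integral (\ref{R}) at $t=0$ and substitute $|t|=1-r/n$. For $n\ge1$ this yields the exact formula
\begin{equation}\label{split}
\begin{split}
n^{a+1}R_n(\cos\theta)&=e^{in\theta}G_n(\theta)+e^{-in\theta}G_n(-\theta),\\
G_n(\theta)&=\gamma\int_0^ndr\left(1-\frac{r\lambda(\theta)}{n}\right)^nr^a\left(2-\frac rn\right)^a .
\end{split}
\end{equation}
At $\theta=\pm\theta_0$ we have $\Re\lambda=|\lambda|^2=\sigma^2$. Hence, for $\theta$ in a complex neighbourhood of $\pm\theta_0$ and $0\le q\le1$,
\[
|1-q\lambda|^2\le1-q\,(2\Re\lambda-|\lambda|^2)\le e^{-q\sigma^2/2}.
\]
The integrand of $G_n$ is thus bounded by a constant times $r^ae^{-\sigma^2r/4}$. So $G_n(\pm\theta)$ is bounded, and by dominated convergence, as $n\to\infty$ and $\theta\to\theta_0$,
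\[
G_n(\theta)\to g=\gamma\,2^a\int_0^\infty dr\,r^ae^{-r\lambda(\theta_0)}=\frac{\gamma\,2^a\Gamma(a+1)}{\lambda(\theta_0)^{a+1}},\qquad G_n(-\theta)\to\bar g .
\]
From (\ref{nu}) we find $2|g|^2=\gamma\,\Gamma(2a+2)\,\sigma^{-2a-2}$.

The point $z=x_0+\sigma\hat z/N$ equals $\cos\theta$ with $\theta=\theta_0-\hat z/N+O(N^{-2})$. Therefore
\begin{equation}\label{Rbulk}
n^{a+1}R_n(z)=g\,e^{in\theta_0-ic\hat z}+\bar g\,e^{-in\theta_0+ic\hat z}+o(1),
\end{equation}
where the error is bounded and tends to zero as $n\to\infty$, uniformly in $N>n$. Errors of this kind, and the term $n=0$, contribute $o(N)$ to $S_N$.

Now insert (\ref{bn}), (\ref{Redge}) and (\ref{Rbulk}) into $S_N$. The product of the main terms of (\ref{Rbulk}) at $\hat z_1$ and $\bar{\hat z}_2$ equals $2|g|^2\cos(c(\hat z_1-\bar{\hat z}_2))$ plus two terms with factors $e^{\pm2in\theta_0}$. These two drop out by (\ref{riemann}), since $e^{2i\theta_0}\ne1$. We obtain
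\[
\frac{S_N}{N}\to\frac{\gamma}{\sigma^{2a+2}}\int_0^1dc\,\frac{\cos(c(\hat z_1-\bar{\hat z}_2))}{\Phi(ics)} .
\]
Finally, $w(z_j)\to(\sigma^2U_j)^a$ by (\ref{weight}), and $N\sinh2\eta\to s$. Thus (\ref{kernel}) gives
\begin{equation}\label{KbulkPhi}
\frac{\sigma^2}{N^2}K_N(z_1,z_2)\to\frac{2\gamma}{\pi s}(U_1U_2)^{a/2}\int_0^1dc\,\frac{\cos(c(\hat z_1-\bar{\hat z}_2))}{\Phi(ics)} .
\end{equation}
By (\ref{nu}) and (\ref{Phi}) this is (\ref{Kbulk}), which proves part (i).

\subsection{The edge limit}\label{edge}

Let $z_j=1-Z_j/2N^2$. Then $N^{2a}w(z_j)\to W_j^a$ by (\ref{weight}). Because $2a+2>0$, (\ref{bn}) gives
\[
N^{-2a-2}b_n=\frac{c^{2a+2}}{\Gamma(2a+2)}+o(1)
\]
uniformly for $0\le n<N$. By (\ref{Redge}), $N^{-2a-3}S_N$ is a Riemann sum up to an error $o(1)$, and (\ref{kernel}) gives
\begin{equation}\label{KedgePhi}
\frac{K_N(z_1,z_2)}{4N^4}\to\frac{(W_1W_2)^{a/2}}{2\pi s\,\Gamma(2a+2)}
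\int_0^1dc\ c^{2a+2}\,\frac{\Phi(c\sqrt{Z_1})\,\Phi(c\sqrt{\bar Z_2})}{\Phi(ics)} .
\end{equation}
Inserting (\ref{Phi}) and $\sqrt\pi\,\Gamma(2a+2)=2^{2a+1}\Gamma(a+1)\Gamma(a+\frac32)$ turns this into (\ref{Kedge}). The limit at $-1$ follows from $K_N(-z_1,-z_2)=K_N(z_1,z_2)$. This completes the proof of the theorem. \qed

\subsection{Hermitian and strongly non-Hermitian limits}\label{limits}

The limits in $s$ found in \cite{NAKP} can be read off from (\ref{KbulkPhi}) and (\ref{KedgePhi}).

\medskip\noindent
(1) \underline{The limit $s\to0$.} Here $\Phi(ics)\to1$ uniformly in $c$. For real $\hat x_j$ and $X_j>0$ we get the sine- and Bessel-kernel,
\begin{align*}
\frac{s}{2\gamma}K_{\rm Bulk}(\hat x_1,\hat x_2)&\to\frac{\sin(\hat x_1-\hat x_2)}{\pi(\hat x_1-\hat x_2)},\\
\frac{s}{2\gamma}K_{\rm Edge}(X_1,X_2)&\to\frac{1}{4(X_1X_2)^{1/4}}\int_0^1dc\ c\,J_{a+\frac12}(c\sqrt{X_1})J_{a+\frac12}(c\sqrt{X_2}).
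\end{align*}

\medskip\noindent
(2) \underline{The limit $s\to\infty$.} The substitution $t=1-q/\Re r$ in $\Phi(ir)=\int e^{tr}d\nu(t)$ shows that
\begin{equation}\label{Philarge}
\Phi(ir)\sim\gamma\,2^a\Gamma(a+1)\,r^{-a-1}e^r
\end{equation}
as $\Re r\to\infty$ with $\Im r$ bounded. In the bulk we set $r=cs$ and find, for $|\tilde y_j|<\frac12$,
\[
s^2K_{\rm Bulk}(s\tilde z_1,s\tilde z_2)\to\frac{2\gamma}{\pi}\left[(1-4\tilde y_1^2)(1-4\tilde y_2^2)\right]^{a/2}
\int_0^\infty dr\,\frac{\cos(r(\tilde z_1-\bar{\tilde z}_2))}{\Phi(ir)} .
\]
At the edge we set $Z_j=s\tilde Z_j/2-s^2/4$ with $\tilde X_j=\Re\tilde Z_j>0$. Then $W_j\sim s\tilde X_j/2$ and $\sqrt{-Z_j}=(s-\tilde Z_j)/2+O(1/s)$. We have $|\Phi(c\sqrt{Z_j})|\le C\,\Phi(ics/2)$, and $\Phi(ir)$ is comparable to $(1+r)^{-a-1}e^r$ for $r\geq0$. So $s^{a+1}$ times the integrand of (\ref{KedgePhi}) is bounded, and (\ref{Philarge}) gives
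\[
\frac{s^2}{4}K_{\rm Edge}(Z_1,Z_2)\to\frac{(\tilde X_1\tilde X_2)^{a/2}}{4\pi\Gamma(a+1)}\int_0^1dc\ c^{a+1}e^{-c(\tilde Z_1+\bar{\tilde Z}_2)/2}.
\]
This is the edge kernel of truncated unitary matrices \cite{ZS}.

\section{Summary}

The orthogonal polynomials of the ellipse are the chord averages of the monomials of the disc. Their orthogonality relation is the ridge identity (\ref{ridge}) at the imaginary angle $2i\eta$, and this accounts for the argument $1/\tau=\cosh2\eta$ in the norms. At a focus the whole chord contributes to (\ref{R}) and produces the Fourier transform $\Phi$. In the bulk only its two ends contribute and produce two plane waves. These facts give both kernels of \cite{NAKP} for all $a>-1$ and $s>0$, and the bulk kernel at every point of $(-1,1)$. We have reached strong non-Hermiticity only through $s\to\infty$, and have not considered local limits at fixed $\tau$.

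\appendix
\section{The two asymmetric Jacobi families}\label{jacobi}

Appendix A of \cite{NAKP} treats two further weights on $E$,
\[
w_+(z)=(1-\mu(z))^a,\qquad w_-(z)=\frac{w_+(z)}{|1+z|},\qquad \mu(z)=\frac{|1+z|\cosh\eta-1-x}{\sinh^2\eta}.
\]
Denote their kernels by $K_N^\pm$. Using the quadratic map of \cite{ANPV}, we deduce their edge limits from the theorem without any further asymptotic analysis.

Let a tilde mark the objects of Section \ref{model} with $\eta$ replaced by $\eta/2$, and put $z=2\xi^2-1$. From $|1+z|=2|\xi|^2$ and $1+x=2\Re(\xi^2)$ we get
\[
\mu(z)=\frac{(\Re\xi)^2}{\cosh^2(\eta/2)}+\frac{(\Im\xi)^2}{\sinh^2(\eta/2)},
\]
so $w_+(z)=\tilde w(\xi)$. The map sends $\cos\theta$ to $\cos2\theta$. Hence it takes $\tilde E$ two-to-one onto $E$, with $d^2z=16|\xi|^2d^2\xi$. For every polynomial $f$,
\begin{align*}
\int_Ed^2z\ w_+\,|f|^2&=8\int_{\tilde E}d^2\xi\ \tilde w\,|\xi f(2\xi^2-1)|^2,\\
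\int_Ed^2z\ w_-\,|f|^2&=4\int_{\tilde E}d^2\xi\ \tilde w\,|f(2\xi^2-1)|^2 .
\end{align*}
The orthonormal polynomials of $w_+$ and $w_-$ are therefore $\tilde p_{2n+1}(\xi)/(\sqrt8\,\xi)$ and $\tilde p_{2n}(\xi)/2$, and
\begin{equation}\label{Kpm}
\begin{split}
K_N^+(z_1,z_2)&=\frac{\tilde K_{2N}(\xi_1,\xi_2)-\tilde K_{2N}(-\xi_1,\xi_2)}{16\,\xi_1\bar\xi_2},\\
K_N^-(z_1,z_2)&=\frac{\tilde K_{2N}(\xi_1,\xi_2)+\tilde K_{2N}(-\xi_1,\xi_2)}{16\,|\xi_1\xi_2|}.
\end{split}
\end{equation}
The pair $(2N,\eta/2)$ satisfies (\ref{scaling}) with the same $s$. Below, $Z_j$ lies in the parabolic domain of part (ii).

\medskip\noindent
(1) \underline{The focus $+1$.} For $z_j=1-Z_j/2N^2$ we have $\xi_j=1-(Z_j+o(1))/(2(2N)^2)$. Part (ii) gives $\tilde K_{2N}(\xi_1,\xi_2)/64N^4\to K_{\rm Edge}(Z_1,Z_2)$. The kernel $\tilde K_{2N}(-\xi_1,\xi_2)$ is the same sum with an extra factor $(-1)^n$, so it is $o(N^4)$ by (\ref{riemann}). Hence $K_N^\pm(z_1,z_2)/4N^4\to K_{\rm Edge}(Z_1,Z_2)$.

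\medskip\noindent
(2) \underline{The focus $-1$.} For $z_j=-1+Z_j/2N^2$ we have $\xi_j=\zeta_j/2N$ with $\zeta_j=\sqrt{Z_j}$. This is the bulk scaling at the origin, with
\[
U_j=1-\frac{4(\Im\zeta_j)^2}{s^2}=1-\frac{2(|Z_j|-X_j)}{s^2}>0 .
\]
For $Z_j\ne0$, inserting (\ref{KbulkPhi}) into (\ref{Kpm}) gives
\begin{align*}
\frac{K_N^+(z_1,z_2)}{4N^4}&\to\frac{\gamma\,(U_1U_2)^{a/2}}{\pi s\,\zeta_1\bar\zeta_2}\int_0^1dc\,\frac{\sin(c\zeta_1)\sin(c\bar\zeta_2)}{\Phi(ics)},\\
\frac{K_N^-(z_1,z_2)}{4N^4}&\to\frac{\gamma\,(U_1U_2)^{a/2}}{\pi s\,|\zeta_1\zeta_2|}\int_0^1dc\,\frac{\cos(c\zeta_1)\cos(c\bar\zeta_2)}{\Phi(ics)}.
\end{align*}
The first limit extends to $Z_j=0$ by the maximum principle, applied to the polynomial part of the kernel. By (\ref{Phi}), these are the two additional edge kernels of \cite{NAKP}.

\end{document}
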